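\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\IE}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{A short proof of Davie's uniqueness theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $W$ be a Brownian motion in $\R^d$ and $f$ a bounded Borel vector field.
Davie proved that the equation
\[dx(t)=dW(t)+f(t,x(t))dt,\qquad x(0)=x_0\]
has exactly one solution for almost every individual path of $W$. We give a
short proof, based on counting the ways in which a continuous path can be
enclosed in balls attached to dyadic time intervals. The proof uses no strong
solution, stochastic flow or parabolic equation.
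\end{abstract}

\maketitle

\section{Introduction}\label{int}

Let $W$ be a standard Brownian motion in $\R^d$, and let
$f:[0,\infty)\times\R^d\to\R^d$ be bounded and Borel. This paper concerns the
equation
\begin{equation}\label{sde}
x(t)=x_0+W(t)+\int_0^tf(s,x(s))ds,\qquad t\geq0.
\end{equation}
Veretennikov \cite{ver} showed that (\ref{sde}) has exactly one solution among
processes adapted to $W$. Answering a question of Krylov, Davie \cite{dav}
showed that one may instead fix the path of $W$ and allow all continuous
functions to compete:

\begin{thm}[Davie]\label{mth}
Fix $x_0\in\R^d$. For all paths $W$ outside a set of Wiener measure zero,
equation (\ref{sde}) has one and only one continuous solution
$x:[0,\infty)\to\R^d$.
\end{thm}

Davie's proof is self-contained but intricate. Shaposhnikov \cite{sh,shc} found
a simpler one, which compares an arbitrary solution with the stochastic flow of
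(\ref{sde}). It requires the H\"older continuity of that flow \cite{ff}, which
in turn rests on the Zvonkin transformation and on $L^p$ estimates for parabolic
equations. The extensions by Anzeletti, L\^e and Ling \cite{all}, Hao and L\^e
\cite{hl}, and Butkovsky, L\^e and Matsuda \cite{blm} follow the same route.

We give a direct proof, made of one estimate for Brownian motion (Section
\ref{bes}), a union bound and a deterministic inequality (Section \ref{pf}).
Besides textbook stochastic calculus, the only result quoted is the measurable
selection theorem, which is stated below.

\medskip\noindent
{\bf Idea of proof.}
We show that the difference of two solutions needs time at least
$\mathrm{const}/(N\log N)$ to grow from size $2^{-N-1}$ to size $2^{-N}$. These
times have infinite sum, so the difference cannot leave $0$, as in Osgood's
uniqueness criterion. Two devices make the argument short. First, we encode
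every continuous path by a bounded number of choices per dyadic interval, so
that one union bound handles all paths at once. Second, we select one solution
measurably and approximate $f$ with respect to its occupation measure, so that
all the estimates are needed only for smooth drifts.

\medskip\noindent
{\bf A reduction.}
By translating $f$ we may take $x_0=0$. It is enough to work on $[0,1]$. Indeed
Brownian scaling, which replaces $f$ by the bounded function
$\ell^{1/2}f(\ell t,\ell^{1/2}z)$, then gives the result on $[0,\ell]$ for every
integer $\ell\geq1$, and these solutions fit together by uniqueness. Fix $M>0$
with $|f|\leq M$ everywhere. All constants below depend only on $d$ and $M$.

Let $X$ be the space of continuous $x:[0,1]\to\R^d$ with $x(0)=0$, under the
supremum norm. In Section \ref{pf} we prove the following.

\begin{prop}\label{zero}
Let $u$ be an $X$-valued random variable on the same probability space as $W$,
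not necessarily adapted, such that
\begin{equation}\label{diff}
u(t)=\int_0^t\{f(s,W(s)+u(s))-f(s,W(s))\}ds,\qquad0\leq t\leq1.
\end{equation}
Then $u=0$ almost surely.
\end{prop}

To deduce Theorem \ref{mth}, let $P$ be the completed Wiener measure on $X$ and
define a Borel map $T:X\to X$ by $Tx(t)=x(t)-\int_0^tf(s,x(s))ds$. Equation
(\ref{sde}) reads $Tx=W$. We use two classical facts.
\begin{itemize}
\item {\em Girsanov's theorem} \cite[\S3.5]{ks}. There is a probability measure
$\mu\ll P$ whose image under $T$ is $P$.
\item {\em Measurable selection} \cite[Theorems 18.1 and 21.10]{ke}. If
$\Gamma\subset X\times X$ is Borel, then its projection $\pi\Gamma$ on the first
factor is $P$-measurable, and $\Gamma$ contains the graph of a $P$-measurable
map $\pi\Gamma\to X$.
\end{itemize}
Take $\Gamma=\{(x,u):u\neq0,\ T(x+u)=Tx\}$, and extend the selected map by $0$
outside $\pi\Gamma$. This gives a random variable $u$ on $(X,P)$ which satisfies
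(\ref{diff}), with $W$ the coordinate process. So $P(\pi\Gamma)=0$ by
Proposition \ref{zero}.

Choose a Borel set $F$ disjoint from $\pi\Gamma$ with $P(F)=1$. Each point of
$T(F)$ has exactly one preimage under $T$ in $X$. The set $T(F)$ is
$P$-measurable, being the projection of the Borel set $\{(Tx,x):x\in F\}$, and
any Borel set $B\supset T(F)$ has $P(B)=\mu(T^{-1}B)\geq\mu(F)=1$. Hence
$P(T(F))=1$, which gives both existence and uniqueness in Theorem \ref{mth}.

\medskip\noindent
{\bf Remark.}
Much of the plan is Davie's: the Girsanov reduction, the basic estimate, the
telescoping sum of step functions, and an inequality for dyadic increments that
leads to an Osgood-type conclusion. The proof of the basic estimate by time
reversal is Shaposhnikov's \cite{sh}, after F\"ollmer, Protter and Shiryaev
\cite{fps}. Chaining over nets of Lipschitz paths also appears in \cite{sh}.
Counting adaptive dyadic approximations is an old idea \cite{bs}, and our square
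sums of oscillations are Besov-type norms, familiar in pathwise integration
(see \cite{fs}).

What appears to be new is the use of the two devices described above. The first
gives Lemma \ref{count}, which does the work of Lemmas 3.1, 3.2, 3.5 and 3.6 of
\cite{dav} and makes the flow of \cite{sh} unnecessary. The second removes the
lemmas on small open sets and on passage to the limit, which both papers need
for discontinuous $f$ (Lemmas 3.3 and 3.4 in \cite{dav}). As in \cite{dav}, our
null set may depend on $x_0$. The flow method can also give a null set common to
all starting points \cite{all,hl}, which we do not claim.

\section{The basic estimate}\label{bes}

Call $g:[0,1]\times\R^d\to\R^d$ {\em admissible} if it is smooth and compactly
supported, and $|g|\leq M$. For such $g$, an interval $J\subset[0,1]$ and
$x,y\in\R^d$, put
\[\rho_J(x,y)=\sup_{s,t\in J}\left|\int_s^t\{g(q,W(q)+x)-g(q,W(q)+y)\}dq\right|\]
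and $L_J(x,y)=\rho_J(x,y)/|x-y|$, with $L_J(x,x)=0$. Write $(\F_t)$ for the
filtration generated by $W$, and $\|\cdot\|_p$ for the norm of $L^p(\IP)$. The
next result is the estimate of \cite[Proposition 2.1]{dav}, with a supremum over
time included.

\begin{prop}\label{be}
There is a constant $c>0$ such that, for all admissible $g$, all $x,y\in\R^d$
and all $J=[a,a+h]\subset[0,1]$ with $h>0$,
\[\IE\left(\exp\{cL_J(x,y)^2/h\}\mid\F_a\right)\leq2.\]
\end{prop}

We obtain it from a bound for directional derivatives in the space variable.

\begin{lemma}\label{der}
There is a constant $C_0$ such that, if $\phi$ is a component of an admissible
function, $\xi\in\R^d$ is a unit vector and $p\geq2$, then
\[\left\|\sup_{s,t\in[0,1]}\left|\int_s^t\partial_\xi\phi(q,W(q))dq\right|\,
\right\|_p\leq C_0\sqrt p.\]
\end{lemma}

\begin{proof}
Put $Z(t)=\phi(t,W(t))$ and $b(t)=\xi\cdot W(t)$. A hat denotes time reversal,
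so that $\hat W(t)=W(1-t)$. Given $W(1)$, the process $\hat W$ is a Brownian
bridge ending at $0$. So in the filtration of $\hat W$, to which $\hat Z$ is
adapted, we have
\[d\hat b(t)=d\beta(t)-\frac{\hat b(t)}{1-t}dt\]
with $\beta$ a real Brownian motion (see \cite[\S5.6]{ks} or \cite{fps}). The
drift is integrable up to $t=1$, because $Y=\int_0^1|b(q)|q^{-1}dq$ satisfies
\[\|Y\|_p\leq\|b(1)\|_p\int_0^1q^{-1/2}dq\leq2\sqrt p.\]

By It\^o's formula, the integral in the statement is the covariation of $Z$ and
$b$ over $[s,t]$. It is therefore the limit in probability, along partitions
$(t_i)$ of $[s,t]$ with mesh tending to $0$, of
\[\sum_iZ(t_{i+1})\{b(t_{i+1})-b(t_i)\}-\sum_iZ(t_i)\{b(t_{i+1})-b(t_i)\}.\]
The second sum tends to $\int_s^tZ\,db$. The first, read backwards, is a
left-endpoint Riemann sum for $-\int_{1-t}^{1-s}\hat Z\,d\hat b$. Hence
\[\int_s^t\partial_\xi\phi(q,W(q))dq=-\int_s^tZ\,db-\int_{1-t}^{1-s}\hat Z\,d\beta
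+\int_s^tZ(q)\frac{b(q)}q\,dq,\]
and by continuity this holds almost surely for all $s<t$ at once. The last term
is at most $MY$ in modulus. The other two are increments of continuous
martingales, each in its own filtration, with quadratic variation at most $M^2$.
The maximum modulus of such a martingale exceeds $\lambda$ with probability at
most $2e^{-\lambda^2/(2M^2)}$, so its $L^p$ norm is at most a constant times
$\sqrt p$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{be}]
We may assume $x\neq y$. First let $J=[0,1]$. With $\xi=(x-y)/|x-y|$ we have
\[g(q,z+x)-g(q,z+y)=|x-y|\int_0^1\partial_\xi g(q,z+y+\sigma(x-y))d\sigma.\]
Apply Lemma \ref{der} to the components of the translates of $g$. Minkowski's
inequality gives $\|L_J(x,y)\|_p\leq C_1\sqrt p$ with $C_1=dC_0$. Taking
$c=(4eC_1^2)^{-1}$ and using $j^j\leq e^jj!$, we get
\[\IE\exp\{cL_J(x,y)^2\}\leq1+\sum_{j\geq1}\frac{(2jcC_1^2)^j}{j!}
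\leq\sum_{j\geq0}2^{-j}=2.\]
For general $J$, condition on $\F_a$. Then $h^{-1/2}\{W(a+ht)-W(a)\}$ is a
Brownian motion and $g(a+ht,W(a)+h^{1/2}z)$ is a fixed admissible function of
$(t,z)$. If $\tilde L$ is formed from these two, then
$L_J(x,y)=h^{1/2}\tilde L_{[0,1]}(h^{-1/2}x,h^{-1/2}y)$, so the first case
applies.
\end{proof}

\section{Proof of the theorem}\label{pf}

\noindent
{\bf Outline of proof.}
It remains to prove Proposition \ref{zero}. For fixed $x$ and $y$, Proposition
\ref{be} says that $L_J(x,y)$ is at most of order $|J|^{1/2}$. We do not try to
make this uniform in $x$ and $y$ on each interval. Instead Lemma \ref{count}
bounds sums of $L_J^2$ over consecutive intervals, where $x$ and $y$ are centres
of balls that follow a path. Lemma \ref{osc} applies this to a solution. The
radii of the balls are controlled by the oscillations of the solution, and the
equation controls those oscillations by the radii with a small factor. Together
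these bound the growth of the solution.

\medskip
Let $\D_n$ be the set of closed dyadic subintervals of $[0,1]$ of length
$2^{-n}$, which we call generation $n$. Let $\D_n(I)$ consist of those contained
in $I$. The parent of $J\in\D_n$ is written $J'\in\D_{n-1}$. We write $B(x,r)$
for a closed ball in $\R^d$, and $\osc_Jv$ for the diameter of $v(J)$. Fix a
finite set $G\subset B(0,1)$ such that each point of $B(0,1)$ is within distance
$1/4$ of $G$.

Let $k\geq1$ be an integer and let $r>0$. A {\em $(k,r)$-tree} assigns a ball
$B(x_J,r_J)$ to each dyadic interval $J$ of generation at least $k$, subject to
the following rules. In generation $k$ every ball is $B(0,r)$. In later
generations, either
\begin{enumerate}
\item[(a)] $x_J=x_{J'}$ and $r_J=r_{J'}$, or
\item[(b)] $x_J=x_{J'}+r_{J'}z$ for some $z\in G$, and $r_J=r_{J'}/2$.
\end{enumerate}
Thus there are $m=1+\#G$ choices at each interval. Given a tree and an
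admissible $g$, we set, for $J$ of generation greater than $k$,
\[\lambda_J=\max\{L_J(x_J,x_{J'}),\,L_J(x_J,0)\}.\]

\begin{lemma}\label{count}
There is a constant $A\geq1$ with the following property, where
$\theta_n=(An2^{-n})^{1/2}$. Given $g$, $k$ and $r$, with probability at least
$1-4^{-k}$ every $(k,r)$-tree satisfies
\begin{equation}\label{good}
\sum_{J\in\D_l(I)}\lambda_J^2\leq\theta_n^2\qquad\text{for all }k\leq n<l
\text{ and }I\in\D_n.
\end{equation}
\end{lemma}

\begin{proof}
Fix $n$, $l$ and $I$. Denote the sum by $\Lambda$ and its number of terms by
$p=2^{l-n}$. Consider first a fixed tree. For $J=[a,b]\in\D_l$, the variable
$\lambda_J$ is $\F_b$-measurable, and Proposition \ref{be} gives
$\IE(\exp\{c2^l\lambda_J^2\}\mid\F_a)\leq4$. Conditioning successively, we get
$\IE\exp\{c2^l\Lambda\}\leq4^p$, and so
\[\IP(\Lambda>\theta_n^2)\leq4^pe^{-cAnp}.\]

Now $\Lambda$ depends on the tree only through the choices made at $I$ and its
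ancestors (at most $n$ choices), and at the descendants of $I$ down to
generation $l$ (fewer than $2p$ choices). As the tree varies, $\Lambda$
therefore runs through at most $m^{n+2p}$ random variables. The probability that
one of them exceeds $\theta_n^2$ is at most
\[m^{n+2p}4^pe^{-cAnp}\leq(4m^3e^{-cA})^{np}\leq4^{-np}\]
if $A$ is large enough. Summing over $I$, $l$ and $n$ gives at most
\[\sum_{n\geq k}2^n\sum_{p\geq2}4^{-np}\leq\frac43\sum_{n\geq k}8^{-n}\leq4^{-k}.
\qedhere\]
\end{proof}

The next lemma is deterministic.

\begin{lemma}\label{osc}
There are constants $k_0,C\geq1$ with the following property. Let
$k_0\leq k\leq N$ be integers, let $r=2^{-N}$, and let $g$ be admissible. Let $W$
be a path for which every $(k,r)$-tree satisfies (\ref{good}). Suppose that
$v:[0,1]\to B(0,r)$ is $2M$-Lipschitz and that
\begin{equation}\label{approx}
v(t)=\int_0^{t\wedge\tau}\{g(q,W(q)+v(q))-g(q,W(q))+\eta(q)\}dq
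\end{equation}
for all $t$, where $\tau\in[0,1]$ and $\int_0^1|\eta|\leq r^2$. Then
\[\osc_Kv\leq Cr(\theta_k+N\theta_k^2)\qquad\text{for every }K\in\D_k.\]
\end{lemma}

\begin{proof}
{\bf Step 1: radii are controlled by oscillations.}
We construct a $(k,r)$-tree with $v(J)\subset B(x_J,r_J)$ for all $J$. This
inclusion holds in generation $k$. Suppose it holds for $J'$. If
$\osc_Jv>r_{J'}/4$, use rule (a) at $J$. Otherwise choose $z\in G$ such that
$x_{J'}+r_{J'}z$ is within $r_{J'}/4$ of some point of $v(J)$, and use rule (b).
In both cases the inclusion holds for $J$, and
\begin{equation}\label{tree}
r_J\leq\tfrac12r_{J'}+4\osc_Jv,\qquad|x_J-x_{J'}|\leq2r_J,\qquad
|x_J|\leq r+r_J\leq2r.
\end{equation}

Fix $K\in\D_k$ and put, for $n\geq k$,
\[R_n=\Bigl(\sum_{J\in\D_n(K)}r_J^2\Bigr)^{1/2},\qquad
V_n=\Bigl(\sum_{J\in\D_n(K)}(\osc_Jv)^2\Bigr)^{1/2},\qquad
S=\sum_{n\geq k}R_n.\]
The Lipschitz condition gives
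\begin{equation}\label{lip}
V_n\leq2M2^{-n/2}.
\end{equation}
We have $R_k=r$. Each parent has two children, so (\ref{tree}) gives
$R_n\leq2^{-1/2}R_{n-1}+4V_n$ for $n>k$. Iterating and summing, with
$\sum_{j\geq0}2^{-j/2}<4$, we find
\begin{equation}\label{radii}
S\leq4r+16\sum_{n>k}V_n<\infty.
\end{equation}

\smallskip\noindent
{\bf Step 2: oscillations are controlled by radii.}
Let $v_l$ be the step function equal to $x_J$ on the interior of each
$J\in\D_l(K)$. Then $|v_l-v|\leq R_l\to0$ almost everywhere on $K$. Abbreviate
$g(q,W(q)+w(q))$ to $g[w]$. Since $g$ is bounded and continuous, for
$[s,t]\subset K$ and $n\geq k$ we have
\[\int_s^t(g[v]-g[0])dq=\int_s^t(g[v_n]-g[0])dq
+\sum_{l>n}\int_s^t(g[v_l]-g[v_{l-1}])dq.\]
Let $I\in\D_n(K)$. Use this identity in (\ref{approx}) for
$[s,t]\subset I\cap[0,\tau]$, and split the $l$th integral among the intervals
of $\D_l(I)$. As $v$ is constant after $\tau$, we obtain
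\begin{equation}\label{chain}
\osc_Iv\leq\int_I|\eta|+\rho_I(x_I,0)
+\sum_{l>n}\sum_{J\in\D_l(I)}\rho_J(x_J,x_{J'}).
\end{equation}

We take the $\ell^2$ norm of each of the three terms over $I\in\D_n(K)$. The
first has norm at most $r^2$, and $r\leq2^{-k}\leq\theta_k$. The second vanishes
if $n=k$. If $n>k$ it is at most $2r\lambda_I$, so its norm is at most
$2r\theta_k$, by (\ref{good}) for the interval $K$. For the third, (\ref{tree}),
the Cauchy--Schwarz inequality and (\ref{good}) for the interval $I$ give
\[\sum_{J\in\D_l(I)}\rho_J(x_J,x_{J'})\leq2\sum_{J\in\D_l(I)}\lambda_Jr_J
\leq2\theta_n\Bigl(\sum_{J\in\D_l(I)}r_J^2\Bigr)^{1/2},\]
and the norm of the right side is $2\theta_nR_l$. Thus (\ref{chain}) yields
\begin{equation}\label{key}
V_n\leq3r\theta_k+2\theta_nS,\qquad n\geq k.
\end{equation}

\smallskip\noindent
{\bf Step 3: combining the bounds.}
In (\ref{radii}), use (\ref{key}) for $n\leq2N$. For the remaining terms,
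(\ref{lip}) gives $\sum_{n>2N}V_n\leq5Mr$. The result is
\[S\leq(4+80M)r+96Nr\theta_k+32S\sum_{n>k}\theta_n.\]
Choose $k_0$ so that $\sum_{n>k_0}\theta_n\leq1/64$. Since $S$ is finite, it
follows that $S\leq(8+160M)r+192Nr\theta_k$. Substituting this in (\ref{key})
with $n=k$ gives the stated bound for $V_k=\osc_Kv$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{zero}]
Define a finite Borel measure $\nu$ on $[0,1]\times\R^d$ by
\[\int\phi\,d\nu=\IE\int_0^1\{\phi(t,W(t)+u(t))+\phi(t,W(t))\}dt.\]
For each $N$ choose an admissible $g_N$ with $\int|f-g_N|d\nu\leq8^{-N}$. This
is possible for any finite Borel measure: approximate $f$ in $L^1(\nu)$ by a
continuous function of compact support, project its values onto $B(0,M)$, and
mollify. Note that $g_N$ is not random. The error
\[\eta_N(t)=(f-g_N)(t,W(t)+u(t))-(f-g_N)(t,W(t))\]
satisfies $\IP(\int_0^1|\eta_N|>4^{-N})\leq2^{-N}$, by Markov's inequality.

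With $A$ and $C$ as in the two lemmas, and $N\geq2$, let $k_N$ be the least
integer with $2^{k_N}\geq8ACN\log_2N$. Then
\begin{equation}\label{sums}
\sum_N4^{-k_N}<\infty,\qquad\sum_N2^{-k_N}=\infty.
\end{equation}
Also $\theta_{k_N}\to0$ and $CN\theta_{k_N}^2\leq k_N/(8\log_2N)\to1/8$. So for
large $N$ we have
\begin{equation}\label{quarter}
k_0\leq k_N\leq N,\qquad C(\theta_{k_N}+N\theta_{k_N}^2)<\tfrac14.
\end{equation}
By Lemma \ref{count} and the Borel--Cantelli lemma, almost surely the following
hold for all large $N$: we have $\int_0^1|\eta_N|\leq4^{-N}$, and every
$(k_N,2^{-N})$-tree satisfies (\ref{good}) with $g=g_N$.

Fix such an outcome, and suppose that $u\neq0$. For large $N$ there is a first
time $\tau_N\leq1$ at which $|u|=2^{-N}$, and $\tau_{N+1}<\tau_N$. By
(\ref{diff}), the function $v(t)=u(t\wedge\tau_N)$ satisfies the hypotheses of
Lemma \ref{osc} with $k=k_N$, $g=g_N$, $\eta=\eta_N$ and $\tau=\tau_N$. By
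(\ref{quarter}), its oscillation is less than $2^{-N-2}$ on each interval of
$\D_{k_N}$, and hence less than $2^{-N-1}$ on any interval of length at most
$2^{-k_N}$. But $|v(\tau_N)-v(\tau_{N+1})|\geq2^{-N-1}$. Therefore
\[\tau_N-\tau_{N+1}>2^{-k_N}\qquad\text{for all large }N.\]
The left sides have sum at most $1$, which contradicts (\ref{sums}). So $u=0$.
This proves Proposition \ref{zero}, and with it Theorem \ref{mth}.
\end{proof}

\end{document}
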